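# A one-rung proof of the flattening theorem for tagged tensor diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flattening theorem of Fraser and Pylyavskyy says that every pseudotagged $\mathrm{SL}_k$ tensor diagram invariant on a punctured surface is a rational linear combination of tagged ones. We deduce it from a one-line identity in a Jordan basis of the monodromy. The proof uses only the definitions and gives integer coefficients. The same basis gives a short proof of their spiral theorem.

## 1. Introduction

Tagged tensor diagrams are the higher rank analogue of tagged arcs. A product of their invariants is in general only *pseudotagged*. The first main theorem of Fraser and Pylyavskyy [FP, Theorem 9.1] says that such a product can be expanded in tagged invariants, with rational coefficients. We prove this with integer coefficients. Definitions are recalled in Section 2.

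**Theorem 1 (flattening).** *For every $k\ge 2$ and every marked surface, every pseudotagged diagram invariant is a $\mathbb Z$-linear combination of tagged diagram invariants. This holds on both the Fock–Goncharov and the Grassmannian version of the moduli space.*

### Previous results

The only proof for general $k$ that I know is the original one [FP, §9.2]. It uses the Weyl group to reduce to dominant weights and rests on three lemmas.

1. The group algebra element $(u-1)^n$, where $u$ is the monodromy, is computed on an exterior power. The result is a sum over saturated chains of subsets. It is evaluated using reduced words of Grassmannian permutations, their connectedness under commutation moves, and their enumeration by standard Young tableaux.
2. A Grassmann–Cayley identity then replaces two tags $S,S'$ by $S\cap S'$ and $S\cup S'$. This step divides by the number of standard tableaux of a rectangular shape.
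3. A rewriting lemma shows that a suitable sequence of these replacements ends in nested tags.

For $k=2$, relations resolving two differently tagged ends at a puncture are well known; see [MSW], [RY] and [BKK]. A Lie algebra counterpart of the theorem is Broer's result that the sections of a dominant line bundle on $T^*(G/B)$ are generated in degree zero [Br]. Grantcharov [Gr] recently reproved and extended it in type $A$. Those two proofs are cohomological and work over $\mathbb C$.

### What is new

We move a single index from the smaller tag to the larger one. The diagram that does this has one new edge, of weight one, so its value is *linear* in the transport matrix along that edge. Thus $(u-1)^m$ becomes an ordinary matrix power, which shifts a Jordan basis.

This removes the chains, reduced words, tableaux, rewriting lemma and reduction to dominant weights. It also removes the denominators. The whole proof is Section 3, and it quotes no theorem.

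In Section 5 we also reprove the second main theorem of [FP], the spiral theorem. That section is not needed for Theorem 1.

Three ingredients are borrowed. Lemma 2 puts the Weyl group action of Goncharov and Shen [GS] in coordinates, and an equivalent formula occurs in the proof of [FP, Lemma 9.3]. Rungs come from the ladder calculus of Cautis, Kamnitzer and Morrison [CKM]. Moving one unit at a time is the classical transfer argument of majorization theory [HLP, Chapter II].

## 2. Definitions

We follow [FP, §§3, 4, 8]. Write $[k]=\{1,\dots,k\}$. Let $V$ be a $k$-dimensional complex vector space with a volume form $\xi\in\Lambda^kV$. An *affine flag* is a sequence
$$F_a=v_1\wedge\dots\wedge v_a\qquad(0\le a\le k)$$
with $F_k=\xi$.

A point of the moduli space is an $\mathrm{SL}(V)$-local system on a marked surface, with a decoration at each marked point. A puncture $p$ carries an affine flag $F$ fixed by the counterclockwise monodromy $u$ around $p$. Boundary marked points carry affine flags or vectors, depending on the version. They play no role below.

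**Tags.** The matrix $N=u-1$ is strictly upper triangular in the basis $v_1,\dots,v_k$. On the open set where its entries $N_{i,i+1}$ are all nonzero, the simple reflection $s_i$ acts on the flag by
$$F_i\longmapsto F_{i-1}\wedge Nv_{i+1},\qquad F_a\longmapsto F_a\quad(a\ne i).\tag{1}$$

Given $S\subseteq[k]$, rearrange the word $12\cdots k$ by exchanges of adjacent positions until its first $|S|$ letters form the set $S$. Apply the corresponding $s_i$ to $F$, in the same order. Let $F_S\in\Lambda^{|S|}V$ be step $|S|$ of the resulting flag. Lemma 2 will show that $F_S$ does not depend on the choices.

**Diagrams.** A *tensor diagram* is a directed graph without directed cycles, drawn on the surface with crossings allowed. Marked points are sources. An edge of *weight* $a$ carries an element of $\Lambda^aV$ by parallel transport. Leaves identify $\Lambda^kV$ with $\mathbb C$, and the other interior vertices merge or split tensors. Edges of weight $0$ are erased.

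For a decomposable tensor $x$, write $\sum x'\otimes x''$ for the sum over all divisions of its factors into two groups of prescribed sizes, with signs chosen so that $x=x'\wedge x''$ in each term. Listing edges from left to right, a merge sends $x\otimes z$ to $x\wedge z$, and a split sends $x$ to $\sum x''\otimes x'$. Vertices of higher valence are iterates of these.

A *leg* is an edge starting at a puncture. In a *pseudotagged* diagram, each leg of weight $a$ has a *tag* $S\subseteq[k]$ of size $a$. The diagram is *tagged* if any two tags at the same puncture are comparable under inclusion.

The *invariant* $[D]$ of a pseudotagged diagram $D$ is obtained by feeding $F_S$ into each leg with tag $S$, feeding in the boundary decorations, and composing all the maps. It is a rational function on the moduli space. We check identities pointwise, on the open set where (1) is defined at every puncture.

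**Signs.** For even $k$ the local systems are twisted, and the invariant of a diagram has an overall sign that depends on conventions. As in [FP, §3.1], we suppress this sign. It has no effect on Theorem 1.

## 3. Proof of the flattening theorem

Fix a puncture $p$, with flag $F$ and monodromy $u=1+N$. Put
$$y_j=N^{k-j}v_k\quad(j\le k),\qquad Y_a=y_1\wedge\dots\wedge y_a .$$
Then $Ny_j=y_{j-1}$, and $y_j=0$ for $j\le0$.

**Lemma 2.** *There are scalars $c_1,\dots,c_k$ such that, for all $S\subseteq[k]$,*
$$F_S=c_S\,Y_{|S|},\qquad\text{where } c_S=\prod_{j\in S}c_j .$$

*Proof.* Since the entries $N_{i,i+1}$ are nonzero, $v_j$ is a nonzero multiple $c_jy_j$ of $y_j$ modulo $v_1,\dots,v_{j-1}$. So $F$ is the flag of the basis $c_1y_1,\dots,c_ky_k$. For any flag of this form, (1) replaces $F_{i-1}\wedge c_iy_i$ by $F_{i-1}\wedge c_{i+1}y_i$ and fixes the other steps. In other words, $s_i$ exchanges $c_i$ and $c_{i+1}$. The formula follows from the definition of $F_S$. ∎

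For $M\in\operatorname{End}V$, define $R_M\colon\Lambda^{a-1}V\otimes\Lambda^{b+1}V\to\Lambda^aV\otimes\Lambda^bV$ by
$$R_M\big(z\otimes w_1\wedge\dots\wedge w_{b+1}\big)=\sum_{j=1}^{b+1}(-1)^{b+1-j}\,(z\wedge Mw_j)\otimes w_1\wedge\dots\wedge\widehat{w_j}\wedge\dots\wedge w_{b+1}.$$
This map splits one vector off the second factor, applies $M$ to it, and merges it into the first factor. It is linear in $M$.

**Lemma 3.** *Let $S,S'\subseteq[k]$ have sizes $a\le b$, let $t\in S\setminus S'$, and put $m=b-a+1$. Then*
$$F_S\otimes F_{S'}=\sum_{i=0}^m(-1)^{m-i}\binom mi\,R_{u^i}\big(F_{S\setminus t}\otimes F_{S'\cup t}\big).\tag{2}$$

*Proof.* By linearity, the operator on the right is $R_{N^m}$. The tensor $Y_{a-1}\wedge N^my_j=Y_{a-1}\wedge y_{j-m}$ is zero for $j\le b$ and equals $Y_a$ for $j=b+1$. Hence
$$R_{N^m}(Y_{a-1}\otimes Y_{b+1})=Y_a\otimes Y_b .$$
Multiply by $c_{S\setminus t}\,c_{S'\cup t}=c_S\,c_{S'}$ and apply Lemma 2. ∎

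*Proof of Theorem 1.* We use induction on the nonnegative integer
$$q(D)=\sum_{\text{legs }e}\operatorname{wt}(e)\,\big(k-\operatorname{wt}(e)\big).$$
If $D$ is tagged, there is nothing to prove. Otherwise two legs $e,e'$ at some puncture $p$ have incomparable tags $S,S'$, of sizes $a\le b$. Choose $t\in S\setminus S'$ and put $m=b-a+1$.

For $0\le i\le m$, form $D_i$ by adding a *rung* near $p$. This is an edge of weight one that splits off from $e'$, runs counterclockwise, and merges into $e$ after $i$ extra full turns around $p$. Give the initial segments of $e$ and $e'$ the tags $S\setminus t$ and $S'\cup t$.

```
     a       b                a       b
     ^       ^                ^       ^
     |       |                |   1   |
   e |       | e'             o<------*     rung: i extra turns around p
     |       |                |       |
     S       S'              S-t     S'+t
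      \     /                  \     /
         p                        p

         D                       D_i
```

Each $D_i$ is a pseudotagged diagram. The rung may cross other edges, which is allowed. It creates no directed cycle, because its starting vertex is fed only by the source $p$.

Identify the fibres over $e$ and $e'$ along the rung of $D_0$. Then the rung of $D_i$ acts as $R_{u^i}$. The rest of the diagram is the same linear functional on $\Lambda^aV\otimes\Lambda^bV$ for $D$ and for every $D_i$. Applying this functional to (2) gives
$$[D]=\sum_{i=0}^m(-1)^{m-i}\binom mi\,[D_i].\tag{3}$$

The leg weights $a,b$ have become $a-1,b+1$, so $q(D_i)=q(D)-2m<q(D)$. By induction, each $[D_i]$ is an integer combination of tagged invariants, and hence so is $[D]$. ∎

## 4. Consequences and examples

The *weight* of $D$ at $p$ is the vector $\lambda\in\mathbb Z^k$ in which $\lambda_j$ counts the tags at $p$ that contain $j$. A diagram is *plain* if all its tags have the form $\{1,\dots,a\}$.

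**Corollary 4.** *The $\mathbb Z$-span of the tagged invariants is a ring. If a pseudotagged diagram has weakly decreasing weight at every puncture, then its invariant is an integer combination of plain invariants.*

*Proof.* A product of invariants is the invariant of the superposed diagram, which is pseudotagged. This gives the first claim. For the second, relation (3) preserves weights. In a tagged diagram of weight $\lambda$ at $p$, the tags at $p$ are the nonempty sets $\{j:\lambda_j\ge n\}$ with $n\ge1$. These are initial intervals when $\lambda$ is weakly decreasing. ∎

For $k=2$, Lemma 3 reads $F_{\{1\}}\otimes F_{\{2\}}=(R_u-R_1)(1\otimes\xi)$. This is the familiar relation that joins a plain end to a notched end on either side of the puncture.

The example in [FP, §9.1] has tags $\{1,4,5\}$ and $\{1,2,3\}$. It is expanded there in five diagrams with coefficients $\tfrac12(1,-4,6,-4,1)$. Two applications of Lemma 3 give eight diagrams with integer coefficients:
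$$F_{\{1,4,5\}}\otimes F_{\{1,2,3\}}=(R_u-R_1)(R_{u^3}-3R_{u^2}+3R_u-R_1)\big(F_{\{1\}}\otimes F_{\{1,2,3,4,5\}}\big).$$

## 5. The spiral theorem

For certain products a single tagged diagram suffices. A *tree diagram* is a diagram that is connected and has no cycles once the marked points are removed.

**Theorem 5** ([FP, Theorem 9.6]). *Let $D_1,\dots,D_r$, with $r\ge2$, be tagged diagrams with the same underlying diagram $T$. Suppose their tags agree except on one leg $e$ at a puncture $p$, where the tags $S_1,\dots,S_r$ satisfy $|S_i\setminus S_j|=1$ for $i\neq j$. Then $\prod_i[D_i]$ is the invariant of a tagged diagram obtained by gluing $r$ copies of $T\setminus e$ to a fragment near $p$. The fragment can be chosen to be a tree, and it can also be chosen to be planar. In particular, if $T$ is a tree diagram, then the product is a tagged tree invariant.*

The condition on the $S_i$ is the root-conjugacy hypothesis of [FP], written in terms of tags. As in [FP], planarity refers to the fragment itself, which other legs of $T$ may cross.

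*Proof.* **Step 1: the tags.** Put $A=\bigcap S_i$, $C=\bigcup S_i$ and $a=|A|$. Each $S_i$ with $i>2$ either contains $S_1\cap S_2$ or lies in $S_1\cup S_2$. Sets of these two kinds would differ in two elements, so only one kind occurs. Thus $|C|=a+r$, and one of the following holds:

- **(+)** the $S_i$ are the sets $A\cup t$ with $t\in C\setminus A$, and $\prod_i c_{S_i}=c_A^{r-1}c_C$;
- **(−)** the $S_i$ are the sets $C\setminus t$ with $t\in C\setminus A$, and $\prod_i c_{S_i}=c_C^{r-1}c_A$.

Any other tag at $p$ is comparable with all the $S_i$, which are distinct sets of equal size. So it lies in $A$ or contains $C$. A fragment whose legs have tags $A$ and $C$ therefore yields a tagged diagram.

**Step 2: the fragments.** Draw $r$ rays out of $p$, numbered counterclockwise. Trivialize the local system near $p$ away from a cut between ray $r$ and ray $1$. Continue the rays, without crossing the cut, into $r$ parallel copies of $T\setminus e$.

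In case (+), tag ray $r$ by $C$ and the other rays by $A$. Moving outward, add rungs in stages $j=r,r-1,\dots,2$.

- *Tree fragment.* Stage $j$ is a single rung of weight $j-1$. It runs counterclockwise from ray $j$, across the cut, to ray $j-1$.
- *Planar fragment.* Stage $j$ is a staircase of $r-1$ rungs of weight $j-1$ between neighbouring rays, each farther out than the last:
$$j\to j+1\to\dots\to r\to1\to\dots\to j-1 .$$

In either fragment, the ray weights just before stage $j$ exceed $a$ by $(0,\dots,0,j,1,\dots,1)$, with $j$ in position $j$. So all rays end with weight $a+1$.

In case (−), exchange the tags $A$ and $C$ and reverse every rung. Each ray weight $a+h$ then becomes $a+r-h$.

The first fragment links the $r$ rays in a chain, so it is a tree. The second has no crossings.

Let $\Phi$ be the linear map of either fragment, and let $\eta$ be the functional defined by $T\setminus e$ with its tags. Then $[D_i]=\eta(F_{S_i})$. By Lemma 2 and Step 1, it suffices to prove
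$$\begin{aligned}
(+)\qquad&\eta^{\otimes r}\,\Phi\big(Y_a^{\otimes(r-1)}\otimes Y_{a+r}\big)=\eta(Y_{a+1})^r,\\
(-)\qquad&\eta^{\otimes r}\,\Phi\big(Y_{a+r}^{\otimes(r-1)}\otimes Y_a\big)=\eta(Y_{a+r-1})^r.
\end{aligned}\tag{4}$$

**Step 3: reduction to $a=0$.** Consider a rung from a ray carrying $x$ to a ray carrying $z$. It sends $x\otimes z$ to
$$\sum x'\otimes(z\wedge x'')\ \text{ in case }(+),\qquad \sum x''\otimes(x'\wedge z)\ \text{ in case }(-).$$
If the rung crosses the cut, the moved tensor is acted on by $u$ in case (+) and by $u^{-1}$ in case (−).

Let $U=\langle y_1,\dots,y_{a+r}\rangle/\langle y_1,\dots,y_a\rangle$. Embed $\Lambda U$ in $\Lambda V$ by $x\mapsto Y_a\wedge x$ in case (+), and by $x\mapsto x\wedge Y_a$ in case (−). This embedding commutes with $u$. It also commutes with the rungs, because a term that moves a factor of $Y_a$ is killed by the $Y_a$ on the receiving ray. In case (−), moving $Y_a$ to the right in every factor changes each side of (4) by $(-1)^{ar(r-1)}=1$.

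So we may assume that $a=0$ and work in $U$, with Jordan basis $y_1,\dots,y_r$.

**Step 4: reading the fragment from the outside in.** We represent functionals on $\Lambda^bU$ as follows.

- In case (+), use $\Lambda^bU^*$ with the determinant pairing. Put $\ell=\eta\in U^*$ and $g=u^*$.
- In case (−), let $\alpha\in\Lambda^{r-b}U$ represent $x\mapsto\det(\alpha\wedge x)$, where $\det Y_r=1$. Let $\ell\in U$ represent $\eta$, and put $g=u^{-1}$.

Take a rung of weight $n$. Just outside it, let $\alpha$ be a functional on the ray at its clockwise end, and $\beta$ a functional on the ray at its other end. In both cases the rung pulls these back by the rule
$$\alpha\otimes\beta\longmapsto\sum(\alpha\wedge\beta'')\otimes\beta',\qquad\deg\beta''=n,\tag{5}$$
with $g\beta''$ in place of $\beta''$ if the rung crosses the cut.

In case (+), this is Laplace expansion. In case (−), it follows from the identity
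$$\sum\det(\beta\wedge x'')\,x'=\sum\det(\beta'\wedge x)\,\beta''.$$
To check the identity, take $\beta$ and $x$ to be monomials in the $y_i$. Both sides vanish unless every $y_i$ occurs in $\beta$ or in $x$. In that case write $\beta=\beta'\wedge\gamma$ and $x=\gamma\wedge x''$, where $\gamma$ is the product of the common factors. Both sides then equal $\det(\beta'\wedge\gamma\wedge x'')\,\gamma$.

Now put
$$\omega_j=\ell\wedge g\ell\wedge\dots\wedge g^{j-1}\ell,\qquad\Theta_j=1^{\otimes(j-1)}\otimes\omega_j\otimes\ell^{\otimes(r-j)}.$$
Then $\Theta_1$ represents $\eta^{\otimes r}$. We claim that stage $j$ pulls $\Theta_{j-1}$ back to $\Theta_j$.

For the tree fragment, this is (5) together with $\ell\wedge g\omega_{j-1}=\omega_j$. For the staircase, $\omega_{j-1}$ first passes unchanged from ray $j-1$ to ray $1$. It then crosses the cut and forms $\omega_j$ on ray $r$. Each remaining rung sends $\ell\otimes\omega_j$ to $\omega_j\otimes\ell$, since every term of (5) other than the one with $\beta'=\ell$ contains $\ell\wedge\ell$. This proves the claim, so $\Theta_r$ represents $\eta^{\otimes r}\Phi$.

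**Step 5: a triangular determinant.** The sequences $1,u,\dots,u^{r-1}$ and $1,N,\dots,N^{r-1}$ differ by a unitriangular substitution. In case (+), the left side of (4) is therefore
$$\omega_r(Y_r)=\det\big(\eta(u^{i-1}y_j)\big)_{i,j}=\det\big(\eta(y_{j-i+1})\big)_{i,j}=\eta(y_1)^r .$$
In case (−), let $\tau$ be the coefficient of $y_r$ in $\ell$. Since $u$ has determinant one, the left side of (4) is
$$\det\omega_r=\det(u^{r-1}\ell\wedge\dots\wedge u\ell\wedge\ell)=\det(N^{r-1}\ell\wedge\dots\wedge N\ell\wedge\ell)=\tau^r .$$
This equals $\eta(Y_{r-1})^r$, because $\eta(Y_{r-1})=\det(\ell\wedge Y_{r-1})=(-1)^{r-1}\tau$. ∎
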